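\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corr}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Cc}{\mathcal C}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{McLeod's Inequality for Ratios of Schur Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all pairs of partitions for which
$(s_\lambda/s_\mu)^{1/(|\lambda|-|\mu|)}$ is a finite convex function on the
nonnegative orthant: they are the pairs that differ only in the first row.
The one-row case is McLeod's 1959 conjecture, recently proved by Sra. We
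identify a consecutive Schur ratio with the centroid of the zeros of a
polynomial whose derivatives vanish at prescribed nodes, and prove that this
centroid is convex in the nodes. The key step shows that a failure of
convexity would persist as the multiplicities of the nodes grow, whereas at
large multiplicities convexity follows from Ky Fan's eigenvalue inequality.
\end{abstract}
\maketitle

\section{Introduction}
For a partition $\lambda=(\lambda_1\ge\dots\ge\lambda_n\ge0)$ of size
$|\lambda|=\sum_i\lambda_i$, the Schur polynomial in $x=(x_1,\dots,x_n)$ is
\begin{equation}\label{eq:schur}
 s_\lambda(x):=\frac{\det\bigl(x_j^{\lambda_i+n-i}\bigr)_{i,j=1}^n}
                    {\det\bigl(x_j^{n-i}\bigr)_{i,j=1}^n}.
\end{equation}
It is positive on the open orthant $\R_{++}^n$, and a single row gives the
complete homogeneous polynomial $s_{(k)}=h_k$. \citet{mcleod} conjectured that
$(h_{\ell+r}/h_\ell)^{1/r}$ is subadditive on the closed orthant $\R_+^n$, and
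\citet{sra2026} proved this. Our main result extends the inequality to every
shape and shows that no other Schur ratio satisfies it.

\begin{theorem}[McLeod's inequality for Schur polynomials]\label{thm:main}
Let $\lambda,\mu$ be partitions with at most $n$ parts and
$r=|\lambda|-|\mu|\ge1$. The function
\[
 G_{\lambda,\mu}(x)=\left(\frac{s_\lambda(x)}{s_\mu(x)}\right)^{1/r},
 \qquad x\in\R_{++}^n,
\]
extends to a real-valued convex function on $\R_+^n$ if and only if
\begin{equation}\label{eq:firstrow}
 \lambda=(\mu_1+r,\mu_2,\dots,\mu_n).
\end{equation}
In that case it has a continuous, coordinatewise nondecreasing extension,
which satisfies
\[
 G_{\lambda,\mu}(x+y)\le G_{\lambda,\mu}(x)+G_{\lambda,\mu}(y),
 \qquad x,y\in\R_+^n.
\]
If $\mu\subseteq\lambda$, then \eqref{eq:firstrow} is necessary even for
convexity on $\R_{++}^n$.
\end{theorem}

For one-row shapes $\mu=(\ell)$, the inequality is due to \citet{mcleod} when
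$\ell=0$, to \citet{baston} when $\ell=1$, and to
\citet[Theorem~1.1]{sra2026} in general. For one-column shapes and $r=1$, it
is equivalent to the inequality of \citet{marcus} for consecutive elementary
symmetric polynomials (Section~\ref{sec:ext}). Theorem~\ref{thm:main} thus
contains both classical inequalities. Its monotonicity assertion is not new:
\citet[Proposition~8.1]{khare} prove it for all $\mu\subseteq\lambda$.

\subsection{High-level proof strategy}
Sra's proof has two steps. A queuing network makes $h_k/h_{k-1}$ convex, and
an auxiliary variable then transfers convexity to geometric means of these
ratios. We adopt the second step in Section~\ref{sec:general}. The difficulty
is the first, since we know of no such network for a general shape.

We use interpolation instead. A consecutive Schur ratio is a multiple of the
centroid of the zeros of a polynomial that vanishes at $x_1,\dots,x_n$ and
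omits certain monomials. (For other inequalities obtained by relating Schur
functions to spans of monomials, see \citealp{aithaddou}.) An omitted monomial
is a derivative vanishing at $0$. We let these nodes move too, and allow
multiple nodes. The larger family has two useful properties:
\begin{enumerate}[label=(\roman*)]
\item each centroid is an average of the centroids with one more condition,
and the weights are its own partial derivatives;
\item for large multiplicities, the centroid is approximately a linear
function plus sums of largest eigenvalues of a matrix that is linear in the
nodes.
\end{enumerate}
By (i), we can always raise some multiplicity without decreasing a suitably
normalized defect of convexity. By (ii), this defect tends to zero. It must
therefore have been zero at the start.

\section{Convexity of consecutive ratios}\label{sec:adjacent}
Fix integers $0=\alpha_1\le\dots\le\alpha_m=:\alpha$, called \emph{orders}.
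A vector $\nu=(\nu_1,\dots,\nu_m)$ of positive integers is \emph{admissible}
if it satisfies P\'olya's condition
\begin{equation}\label{eq:polya}
 \alpha_j\le\nu_1+\dots+\nu_{j-1}\qquad(1\le j\le m).
\end{equation}
Put $d=\sum_j\nu_j$ and $D=d-\alpha\ge1$. The nodes range over the cone
$\Cc=\{z\in\R^m:z_1>\dots>z_m\}$, and their \emph{width} is $w(z)=z_1-z_m$.
Consider the Birkhoff interpolation conditions
\begin{equation}\label{eq:birkhoff}
 P^{(\alpha_j+i)}(z_j)=0\qquad(1\le j\le m,\quad0\le i<\nu_j).
\end{equation}
Writing $t^{[k]}=t^k/k!$, they have a unique solution of the form
\begin{equation}\label{eq:P}
 P_\nu(t)=t^{[d]}-M_\nu(z)\,t^{[d-1]}+\text{lower terms}.
\end{equation}
This solvability is classical \citep{lorentz}, and it also follows from
Lemma~\ref{lem:pattern} below. The number $M_\nu(z)$ is the \emph{centroid}
(arithmetic mean) of the complex zeros of $P_\nu$, and of those of each
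nonconstant derivative of $P_\nu$. By uniqueness, $M_\nu$ is positively
homogeneous of degree one, and $M_\nu(z+c\one)=M_\nu(z)+c$.

\begin{theorem}[Centroid convexity]\label{thm:centroid}
For every admissible $\nu$, the function $M_\nu$ is convex and coordinatewise
nondecreasing on $\Cc$.
\end{theorem}

Before proving this, we derive its consequence for Schur polynomials. Let
$n\ge2$ and fix the lower rows $\mu_2\ge\dots\ge\mu_n$. Put
$S_i=s_{(\mu_2+i,\mu_2,\dots,\mu_n)}$ and $b=\mu_2+n-1$, and define
\begin{equation}\label{eq:f}
 f_k(x,a)=\sum_{i=0}^k a^{[k-i]}\frac{S_i(x)}{(b+i)!}\quad(k\ge0),
 \qquad \rho_k=\frac{f_k}{f_{k-1}}\quad(k\ge1).
\end{equation}
Thus $(b+k)\rho_k(x,0)=S_k(x)/S_{k-1}(x)$, and $a$ is an auxiliary variable.

\begin{prop}[Consecutive ratios]\label{prop:adjacent}
At every point of $\R_{++}^n\times[0,\infty)$, the Hessian of $\rho_k$ in
$(x,a)$ is positive semidefinite and $\nabla_x\rho_k\ge0$.
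\end{prop}

\begin{proof}
By symmetry and continuity, we may work on the region
$x_1>\dots>x_n>0$, $a>0$. Let $\ell_i=\mu_i+n-i<b$ for $2\le i\le n$, and let
$\mathcal U$ be the span of the monomials $t^{\ell_i}$. Define
\[
 g_k(t)=\sum_{i=0}^ka^{[k-i]}t^{[b+i]},\qquad\text{so that}\qquad
 g_k^{(b)}(t)=(t+a)^{[k]}.
\]
By \eqref{eq:schur}, the determinant with rows
$(g_k(x_j))_j,(x_j^{\ell_2})_j,\dots,(x_j^{\ell_n})_j$ equals
$f_k\prod_{i<j}(x_i-x_j)$, which is nonzero. Hence some $u\in\mathcal U$ makes
$P=g_k-\rho_kg_{k-1}+u$ vanish at every $x_j$. This polynomial has degree
$d=b+k$ and satisfies the following $d$ conditions:
\begin{equation}\label{eq:schur-conditions}
\begin{aligned}
 P(x_j)&=0&&(1\le j\le n),\\
 P^{(i)}(0)&=0&&(0\le i<b,\ i\notin\{\ell_2,\dots,\ell_n\}),\\
 P^{(i)}(-a)&=0&&(b\le i\le b+k-2).
\end{aligned}
\end{equation}
Its centroid is $\rho_k-a$, because $P^{(d-1)}(t)=t+a-\rho_k$. The system
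\eqref{eq:schur-conditions} is nonsingular on polynomials of degree less than
$d$. Indeed, its last two lines force the form $cg_{k-1}+u$ with
$u\in\mathcal U$, and its first line then forces zero, since $f_{k-1}\ne0$.

Treat each condition as a separate node of multiplicity one, in the order
displayed. The orders are nondecreasing. A condition of order $i$ in the last
two lines is preceded by at least $n+i-(n-1)$ others, so \eqref{eq:polya}
holds. The node vector $z(x,a)$ is linear in $(x,a)$ and lies in the closure
of $\Cc$. For any fixed $z^0\in\Cc$, nonsingularity gives
\[
 \rho_k(x,a)-a=\lim_{\epsilon\downarrow0}
 M_{(1,\dots,1)}\bigl(z(x,a)+\epsilon z^0\bigr).
\]
Both claims now follow from Theorem~\ref{thm:centroid}.
\end{proof}

\subsection{Interlacing patterns}
A \emph{pattern} consists of nonincreasing lists $y^0,\dots,y^\alpha$, built
as follows. Row $y^0$ lists the nodes of order $0$, with $z_j$ repeated
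$\nu_j$ times. To form $y^{k+1}$, choose one point from each closed interval
between consecutive entries of $y^k$, and then append the nodes of order
$k+1$ with their multiplicities. Every row is nonempty by \eqref{eq:polya}.
The last row has $D$ entries, which we write as $y_1\ge\dots\ge y_D$.

If a real polynomial $f$ satisfies \eqref{eq:birkhoff}, Rolle's theorem
produces a pattern whose row $k$ consists of zeros of $f^{(k)}$. In
particular,
\begin{equation}\label{eq:rolle}
 f^{(\alpha)}\text{ has at least $D$ zeros in $[z_m,z_1]$, counted with
 multiplicity.}
\end{equation}

Call an entry \emph{frozen} if it is an initial or appended node, or if it is
chosen between two frozen copies of the same node. All other entries are
\emph{free}. Call a pattern \emph{generic} if each free entry lies in the
interior of its interval. By induction on the row, generic patterns exist,
and equal entries in one of their rows are frozen copies of the same node.
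The patterns therefore form a full-dimensional polytope $\Pi$ in the space of
free entries. (If there are none, $\Pi$ is a point of mass one.)

Row $k\ge\alpha_j$ contains $(\nu_j+\alpha_j-k)_+$ frozen copies of $z_j$, in
fixed positions. Consequently, however large $\nu$ is,
\begin{equation}\label{eq:fewfree}
 \text{each row has at most $m\alpha$ free entries.}
\end{equation}
Let $F$ be the set of free positions in the last row, and put
\[
 p_j=(\nu_j+\alpha_j-\alpha)_+,\qquad
 \Omega(t)=\prod_{j=1}^m(t-z_j)^{p_j},\qquad
 V(y)=\prod_{i<i',\ i,i'\in F}(y_i-y_{i'}).
\]

For polynomials $f_1,\dots,f_d$, let $\det_\nu(f_1,\dots,f_d)$ be the
determinant obtained by applying to them the row functionals
$f\mapsto(-1)^{\alpha_j}f^{(\alpha_j+i)}(z_j)$, $0\le i<\nu_j$. We order the
rows by increasing $z_j$, and then by increasing $i$. Set
$\tau_\nu=\det_\nu(1,t,\dots,t^{[d-1]})$.

\begin{lemma}[Pattern formula]\label{lem:pattern}
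For admissible $\nu$ and $z\in\Cc$, we have $\tau_\nu>0$ and
\[
 D\,M_\nu(z)=\E(y_1+\dots+y_D),
\]
where the pattern has density proportional to
$V(y)\prod_{i\in F}|\Omega(y_i)|$ on $\Pi$. In particular, $M_\nu$ is smooth
on $\Cc$ and $z_m\le M_\nu\le z_1$.
\end{lemma}

The proof is the usual integration over Gelfand--Tsetlin patterns; see
Appendix~\ref{app:pattern}.

\subsection{Adding one condition}
Let $e_j$ be the $j$th standard basis vector. If $\nu$ is admissible, so is
$\nu+e_j$.

\begin{lemma}[Centroid recursion]\label{lem:recursion}
Write $M=M_\nu$, $M_j=M_{\nu+e_j}$ and $\partial_j=\partial/\partial z_j$.
On $\Cc$,
\begin{gather}
 \partial_jM\ge0,\qquad\sum\nolimits_j\partial_jM=1,\qquad
 M=\sum\nolimits_j(\partial_jM)\,M_j,\label{eq:recursion}\\
 M_1>\dots>M_m,\qquad M_1-M_m\le\frac{w}{D+1}.\label{eq:spread}
\end{gather}
\end{lemma}

\begin{proof}
Put $P=P_\nu$ and $Q_j=P_{\nu+e_j}$. Up to sign, the condition added at $z_j$
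is the functional
\[
 \varepsilon_j(f)=\chi_jf^{(\alpha_j+\nu_j)}(z_j),\qquad
 \chi_j=(-1)^{\alpha_j+\nu_1+\dots+\nu_{j-1}}.
\]
The polynomial $\tau_\nu P(t)$ is the determinant with columns
$1,\dots,t^{[d]}$ whose rows are those of $\det_\nu$, followed by evaluation
at $t$. Apply $\varepsilon_j$ and move the last row up past
$\nu_1+\dots+\nu_{j-1}$ rows. This gives
\begin{equation}\label{eq:sign}
 \varepsilon_j(P)=\tau_{\nu+e_j}/\tau_\nu>0.
\end{equation}

Next, suppose that $\deg f<d$ and that $f$ satisfies \eqref{eq:birkhoff},
except possibly for the last condition at each node. Cramer's rule gives
\begin{equation}\label{eq:cramer}
 f^{(d-1)}=\sum\nolimits_jc_j\chi_jf^{(\alpha_j+\nu_j-1)}(z_j),
 \qquad c_j=\tau_{\nu-e_j}/\tau_\nu,
\end{equation}
where a node of multiplicity zero is deleted. We claim that $c_j\ge0$. If the
remaining nodes satisfy \eqref{eq:polya}, this is Lemma~\ref{lem:pattern}.
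Otherwise the order of some remaining node exceeds the number $N$ of
conditions at larger nodes. The $N+1$ columns $1,\dots,t^{[N]}$ are then
supported on $N$ rows, so $c_j=0$.

Differentiating \eqref{eq:birkhoff} in $z_j$ shows that $f=-\partial_jP$
satisfies every condition but the last one at $z_j$, where
$f^{(\alpha_j+\nu_j-1)}(z_j)=P^{(\alpha_j+\nu_j)}(z_j)$. Since
$f^{(d-1)}=\partial_jM$, we obtain
\begin{equation}\label{eq:gradient}
 \partial_jM=c_j\varepsilon_j(P)\ge0.
\end{equation}
These derivatives sum to one because $M(z+c\one)=M(z)+c$.

By uniqueness, $Q_i-Q_j=(M_j-M_i)P$. As $\varepsilon_j(Q_j)=0$, it follows
that
\begin{equation}\label{eq:pencil}
 \varepsilon_j(Q_i)=(M_j-M_i)\,\varepsilon_j(P).
\end{equation}
Apply \eqref{eq:cramer} to $f=Q_1'-P$, and use
\eqref{eq:gradient} and \eqref{eq:pencil}:
\[
 M-M_1=\sum\nolimits_jc_j\varepsilon_j(Q_1)
      =\sum\nolimits_j(\partial_jM)(M_j-M_1).
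\]
This proves \eqref{eq:recursion}.

For $j<i$, the functional $\varepsilon_j$ does not change when $\nu$ is
replaced by $\nu+e_i$. So \eqref{eq:sign} gives $\varepsilon_j(Q_i)>0$, and
\eqref{eq:pencil} gives $M_j>M_i$.

For the last bound we use the Hermite--Kakeya--Obreschkoff theorem
\citep[see][]{dedieu}: if every nonzero real linear combination of two real
polynomials has only real zeros, then their zeros weakly interlace. Any real
combination of $Q_1^{(\alpha)}$ and $Q_m^{(\alpha)}$ has degree at most $D+1$
and, by \eqref{eq:rolle}, at least $D$ real zeros. The theorem therefore
applies. By \eqref{eq:rolle} for $\nu+e_1$ and $\nu+e_m$, each of the two
polynomials has all of its $D+1$ zeros in $[z_m,z_1]$. Two interlacing lists
of equal length in this interval have sums differing by at most $w$. The sums
here are $(D+1)M_1$ and $(D+1)M_m$.
\end{proof}

\subsection{Large multiplicities}
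Let $p=\deg\Omega$. Then $p\ge p_m\ge1$, and $p\ge D-m\alpha$ by
\eqref{eq:fewfree}. As $p$ grows, the random pattern concentrates.

\begin{lemma}[Convex approximation]\label{lem:limit}
For each admissible $\nu$ there is a convex function $T_\nu$ on $\Cc$,
positively homogeneous of degree one, such that
\[
 |D\,M_\nu(z)-T_\nu(z)|\le(2m\alpha)^{3/2}\,\frac{w(z)}{\sqrt p}.
\]
\end{lemma}

\begin{proof}
If $\alpha=0$, then $M_\nu$ is linear, so assume $\alpha\ge1$.

\smallskip\noindent\textbf{\emph{Step 1}}. We locate the pattern at which the
measure concentrates. Let $L$ and $U$ be the patterns obtained by always
choosing left endpoints and right endpoints, respectively. Every pattern
satisfies $L_\iota\le y_\iota\le U_\iota$ at each position $\iota$ of each
row.

No zero $z_j$ of $\Omega$ lies in an open interval $(L_\iota,U_\iota)$.
Indeed, all entries in rows $k<\alpha_j$ exceed $z_j$, and every later row has
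a frozen copy of $z_j$ in a fixed position. Away from the zeros of $\Omega$,
\begin{equation}\label{eq:concave}
 (\log|\Omega|)''(t)=-\sum\nolimits_j\frac{p_j}{(t-z_j)^2}\le-\frac p{w^2}
 \qquad(z_m\le t\le z_1).
\end{equation}
So $|\Omega|$ has a unique maximizer $y_\iota^*$ on $[L_\iota,U_\iota]$.

These maximizers form a pattern. To see this, take a defining inequality
$y_\iota\le y_{\iota'}$ of $\Pi$; it is satisfied by $L$ and by $U$. If
$U_\iota\le L_{\iota'}$, it clearly holds for $y^*$. Otherwise $\log|\Omega|$
is strictly concave on all of $(L_\iota,U_{\iota'})$. Then $y_\iota^*$ and
$y_{\iota'}^*$ are the projections of a single point onto their two intervals,
and again $y_\iota^*\le y_{\iota'}^*$. We define
$T_\nu=y_1^*+\dots+y_D^*$, the sum of the last row.

\smallskip\noindent\textbf{\emph{Step 2}}. We show that $T_\nu$ is convex and
homogeneous. Let $\Theta(t)$ be the Lebesgue measure of
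$\{u\in[t,z_1]:\Omega'(u)/\Omega(u)>0\}$. By \eqref{eq:concave},
\[
 y_i^*=L_i+\Theta(L_i)-\Theta(U_i)\qquad(1\le i\le D).
\]
List all nodes with multiplicity as $\zeta_1\ge\dots\ge\zeta_d$. Each step in
the construction of $L$ deletes the largest entry, so the last row of $L$ is
$\zeta_{\alpha+1},\dots,\zeta_d$. Each step in the construction of $U$ deletes
the smallest current entry. So the last row of $U$ is
$(\zeta_i)_{i\notin I}$, for a set $I$ of $\alpha$ indices that does not
depend on $z$. Hence
\begin{equation}\label{eq:T}
 T_\nu=\sum_{i>\alpha}\zeta_i-\sum_{i\le\alpha}\Theta(\zeta_i)
       +\sum_{i\in I}\Theta(\zeta_i).
\end{equation}
The zeros of $\Omega$ occur in the last row of $L$, so they are at most
$\zeta_{\alpha+1}$. Thus $\Theta(\zeta_i)=z_1-\zeta_i$ for $i\le\alpha$, and
the first two sums in \eqref{eq:T} are linear in $z$.

For the third sum, let $\eta_1\ge\dots\ge\eta_{m-1}$ be the eigenvalues of the
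compression of $\operatorname{diag}(z)$ to the hyperplane orthogonal to
$(\sqrt{p_1},\dots,\sqrt{p_m})$. This compression has characteristic
polynomial
\[
 \frac1p\sum_jp_j\prod_{i\ne j}(t-z_i)
 =\frac1p\,\frac{\Omega'(t)}{\Omega(t)}\prod_i(t-z_i).
\]
If all $p_j$ are positive, then $\eta_i\in(z_{i+1},z_i)$, and
$\Omega'/\Omega=\sum_jp_j/(t-z_j)$ is positive on $(z_{i+1},\eta_i)$ and
negative on $(\eta_i,z_i)$. In general, replace each $p_j$ by $p_j+\epsilon$
and let $\epsilon\downarrow0$. Since the limiting function is strictly
decreasing on $(z_{i+1},z_i)$, the same sign description holds with
$\eta_i\in[z_{i+1},z_i]$. Therefore
\[
 \Theta(z_j)=\sum_{i<j}\eta_i-\sum_{i<j}z_{i+1}.
\]
By the theorem of \citet{fan}, the sum of the $j-1$ largest eigenvalues is a
convex function of a symmetric matrix. Our compression is linear in $z$, so
each $\Theta(z_j)$ is convex and homogeneous in $z$. The same follows for
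$T_\nu$.

\smallskip\noindent\textbf{\emph{Step 3}}. We estimate the error. Define
\[
 \Psi(y)=\sum_{i\in F}\bigl(\log|\Omega(y_i^*)|-\log|\Omega(y_i)|\bigr).
\]
The density in Lemma~\ref{lem:pattern} is proportional to $Ve^{-\Psi}$. By
\eqref{eq:concave}, $\Psi$ is convex on $\Pi$ and
\[
 \Psi(y)\ge\frac p{2w^2}\sum_{i\in F}(y_i-y_i^*)^2.
\]
The map $y\mapsto\hat y=(y+y^*)/2$ sends $\Pi$ into itself. We have
$\Psi(\hat y)\le\Psi(y)/2$, because $\Psi(y^*)=0$. We also have
$V(\hat y)\ge2^{-\deg V}V(y)$, because $V$ is a product of linear functions
that are nonnegative on $\Pi$. A change of variables gives
\[
 \int_\Pi Ve^{-\Psi}\ge2^{-N}\int_\Pi Ve^{-\Psi/2},
 \qquad N=\dim\Pi+\deg V\le2m^2\alpha^2,
\]
where the bound on $N$ comes from \eqref{eq:fewfree}. So
$\E e^{\Psi/2}\le2^N$, and Jensen's inequality gives $\E\Psi\le2N$. Finally,
by Cauchy--Schwarz,
\[
 |D\,M_\nu-T_\nu|^2\le|F|\;\E\sum_{i\in F}(y_i-y_i^*)^2
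 \le m\alpha\cdot\frac{2w^2}p\cdot2N\le\frac{8m^3\alpha^3w^2}p.\qedhere
\]
\end{proof}

\subsection{Propagating the defect of convexity}
We now read \eqref{eq:recursion} as a first-order differential equation for
$M$ and follow its characteristics.

\begin{proof}[Proof of Theorem~\ref{thm:centroid}]
Monotonicity is part of \eqref{eq:recursion}. For convexity we may assume
$m\ge2$. Define
\[
 \delta(\nu)=\sup_{z,z'\in\Cc}\;
 D\,\frac{M_\nu(z+z')-M_\nu(z)-M_\nu(z')}{w(z+z')}.
\]
Taking $z=z'$ shows that $\delta(\nu)\ge0$. Since $w$ is linear and $T_\nu$ is
subadditive, Lemma~\ref{lem:limit} gives
$\delta(\nu)\le2(2m\alpha)^{3/2}/\sqrt p$. With the orders fixed,
$\delta(\nu)$ is thus finite and tends to zero uniformly as
$d\to\infty$. We claim that
\begin{equation}\label{eq:defect}
 \delta(\nu)\le\delta':=\max_j\delta(\nu+e_j).
\end{equation}
Iterating \eqref{eq:defect} gives $\delta(\nu)=0$. Then $M_\nu$ is
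subadditive, and hence convex by homogeneity.

To prove the claim, consider the system
\[
 \dot z_j=M_j(z)\qquad(1\le j\le m),
\]
with time variable $\theta\ge0$. By \eqref{eq:spread}, the gaps
$z_j-z_{j+1}$ increase, and $|M_j(z)|\le\max_i|z_i|$ by
Lemma~\ref{lem:pattern}. So solutions exist for all $\theta\ge0$ and stay in
$\Cc$. Equations \eqref{eq:recursion} and \eqref{eq:spread} give
\begin{equation}\label{eq:flow}
 M(z(\theta))=e^\theta M(z(0)),\qquad
 w(z(\theta))\le e^{\theta/(D+1)}w(z(0)).
\end{equation}

Take the solutions starting at $z$ and $z'$, and let
$v(\theta)=z(\theta)+z'(\theta)$. By the definition of $\delta'$,
\[
 \dot v_j\ge M_j(v)-\frac{\delta'}{D+1}\,w(v).
\]
Multiply by $\partial_jM(v)\ge0$ and sum over $j$. Using
\eqref{eq:recursion} and \eqref{eq:flow}, we get
\begin{equation}\label{eq:gronwall}
 \frac{\mathrm d}{\mathrm d\theta}\bigl(e^{-\theta}M(v(\theta))\bigr)
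 \ge-\frac{\delta'}{D+1}\,e^{-\theta D/(D+1)}\,w(z+z').
\end{equation}
Both $M(v(\theta))$ and $M(z(\theta))+M(z'(\theta))$ lie in
$[v_m(\theta),v_1(\theta)]$. By \eqref{eq:flow}, this interval has length
$o(e^\theta)$, and so $e^{-\theta}M(v(\theta))\to M(z)+M(z')$. Integrating
\eqref{eq:gronwall} over $[0,\infty)$ now yields
\[
 M(z)+M(z')-M(z+z')\ge-\frac{\delta'}D\,w(z+z'),
\]
which is \eqref{eq:defect}.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}: reciprocal ratios and the
converse}\label{sec:general}
The theorem is trivial for $n=1$, so let $n\ge2$ and write
$G=G_{\lambda,\mu}$.

\subsection{Reciprocal ratios}
Assume \eqref{eq:firstrow}. The argument in this subsection is that of
\citet[Section~3]{sra2026}, with the variable $a$ of \eqref{eq:f} taking the
place of the tensorized variable used there.

Put $q=\mu_1-\mu_2$. Up to a positive constant, $G$ is the geometric mean of
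$\rho_{q+1},\dots,\rho_{q+r}$ at $a=0$. Fix $x\in\R_{++}^n$ and a direction
$v\in\R^n$. For $k\ge1$ define, at $(x,0)$,
\[
 \beta_k=\partial_v\log\rho_k,\qquad
 \kappa_k=\frac{\partial_v^2\rho_k}{\rho_k},\qquad
 \sigma_k=\frac1{\rho_k},\qquad
 \gamma_k=2\sigma_k-\sigma_{k-1}-\sigma_{k+1},
\]
with $\sigma_0=0$. If $\bar\beta$ is the mean of
$\beta_{q+1},\dots,\beta_{q+r}$, then
\begin{equation}\label{eq:hessG}
 r\,\frac{\partial_v^2G}G
 =\sum_{k=q+1}^{q+r}\kappa_k-\sum_{k=q+1}^{q+r}(\beta_k-\bar\beta)^2.
\end{equation}

We have $\partial_af_k=f_{k-1}$ and $\partial_af_0=0$. Hence
$\partial_a\log\rho_k=\sigma_k-\sigma_{k-1}$ and
$\partial_a\rho_{k+1}=1-\rho_{k+1}/\rho_k$. In the directions $(v,0)$ and
$(0,1)$, the Hessian of $\rho_{k+1}$ is therefore
\[
 \rho_{k+1}\begin{pmatrix}
 \kappa_{k+1}&-\sigma_k(\beta_{k+1}-\beta_k)\\
 -\sigma_k(\beta_{k+1}-\beta_k)&\sigma_k\gamma_k
 \end{pmatrix}\qquad(k\ge1).
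\]
It is positive semidefinite by Proposition~\ref{prop:adjacent}. So
$\gamma_k\ge0$, and there are real numbers $u_k$, taken to be zero when
$\gamma_k=0$, such that
\begin{equation}\label{eq:coupled}
 \beta_{k+1}-\beta_k=\gamma_ku_k,\qquad
 \kappa_{k+1}\ge\sigma_k\gamma_ku_k^2.
\end{equation}

For $1\le i,j<r$, let $\Gamma_{ij}=\min(i,j)\,(r-\max(i,j))/r\ge0$. This is
the inverse of the tridiagonal matrix with entries $-1,2,-1$. Applying it to
the second differences of $\sigma$ minus its chord gives
\begin{equation}\label{eq:green}
 \sum_{j=1}^{r-1}\Gamma_{ij}\gamma_{q+j}
 =\sigma_{q+i}-\frac{r-i}r\,\sigma_q-\frac ir\,\sigma_{q+r}\le\sigma_{q+i}.
\end{equation}
The last sum in \eqref{eq:hessG} equals
$r^{-1}\sum_{k<k'}(\beta_{k'}-\beta_k)^2$. Expand each difference in
consecutive increments and use $2u_ku_{k'}\le u_k^2+u_{k'}^2$. With
\eqref{eq:green} and \eqref{eq:coupled}, this gives
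\begin{align*}
 \sum_{k=q+1}^{q+r}(\beta_k-\bar\beta)^2
 &=\sum_{i,j=1}^{r-1}\Gamma_{ij}\gamma_{q+i}\gamma_{q+j}u_{q+i}u_{q+j}\\
 &\le\sum_{i=1}^{r-1}\gamma_{q+i}u_{q+i}^2
      \sum_{j=1}^{r-1}\Gamma_{ij}\gamma_{q+j}
 \le\sum_{k=q+2}^{q+r}\kappa_k.
\end{align*}
Since also $\kappa_{q+1}\ge0$, the right side of \eqref{eq:hessG} is
nonnegative.

Thus $G$ is convex on $\R_{++}^n$, and subadditive by homogeneity. It is
nondecreasing because each $\rho_k$ is. For $\epsilon=\|x-y\|_\infty>0$, it
follows that $G(y)\le G(x+\epsilon\one)\le G(x)+\epsilon G(\one)$. So $G$ is
Lipschitz, and it extends to $\R_+^n$ with all of these properties.

\subsection{The converse}
For $1\le j<n$, let $x^\epsilon$ have its first $j$ coordinates equal to $1$
and the others equal to $\epsilon\in(0,1)$. The polynomial $s_\lambda$ has
nonnegative coefficients and contains $x^\lambda$, and all of its exponent
vectors are dominated by $\lambda$ \citep[Chapter~I]{macdonald}. The same
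holds for $\mu$. Hence, up to positive constant factors,
\[
 G(x^\epsilon)\asymp\epsilon^{E_j/r},\qquad
 E_j=\sum_{i>j}(\lambda_i-\mu_i).
\]
Suppose that $G$ is convex on $\R_{++}^n$. Averaging over permutations of the
coordinates gives $G(x^\epsilon)\ge G(\one)/n$, so $E_j\le0$. If
$\mu\subseteq\lambda$, then $E_1\le0$ already implies \eqref{eq:firstrow}. For
arbitrary $\lambda$ and $\mu$, a real-valued convex extension to $\R_+^n$ is
bounded above on $[0,1]^n$ by its largest value at a vertex. This gives
$E_j\ge0$ as well. So every $E_j$ vanishes, which is \eqref{eq:firstrow}. The
proof of Theorem~\ref{thm:main} is complete.\qed

\section{Minor extensions to powers, norms and concavity}\label{sec:ext}
Part (a) below extends the power inequality of
\citet[Corollary~4.1]{sra2026} to all shapes. In part (b), the case $k=1$ is
the Marcus--Lopes inequality for consecutive elementary symmetric polynomials.

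\begin{corr}\label{cor:ext}
All partitions below have at most $n$ parts.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Assume \eqref{eq:firstrow} and let $p\ge1$ be real. Then
$x\mapsto G_{\lambda,\mu}(|x_1|^p,\dots,|x_n|^p)^{1/p}$ is a norm on $\R^n$.
\item For $k\ge1$ and $1\le N<n$, the ratio $s_{(k^N,1)}/s_{(k^N)}$ is concave
on $\R_{++}^n$. Here $(k^N)$ has $N$ parts equal to $k$.
\item If $\lambda=(\mu_1,\dots,\mu_{n-1},\mu_n+r)$ with $r\ge1$, then
$G_{\lambda,\mu}$ is concave on $\R_{++}^n$.
\end{enumerate}
\end{corr}

\begin{proof}
(a) The function is absolutely homogeneous. It is positive off the origin,
since averaging over permutations gives
$G_{\lambda,\mu}(x)\ge G_{\lambda,\mu}(\one)\sum_ix_i/n$ on $\R_+^n$. Its unit
ball is convex, because $G_{\lambda,\mu}$ is convex and nondecreasing and each
$|x_i|^p$ is convex.

(b) By Pieri's rule, the ratio equals
$\sum_ix_i-s_{(k+1,k^{N-1})}/s_{(k^N)}$.

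(c) Put $c=\lambda_1$, $\lambda^*_i=c-\lambda_{n+1-i}$ and
$\mu^*_i=c-\mu_{n+1-i}$. From \eqref{eq:schur},
$G_{\lambda,\mu}(x)=1/G_{\mu^*,\lambda^*}(1/x_1,\dots,1/x_n)$. The function
$G_{\mu^*,\lambda^*}$ is convex and nondecreasing by Theorem~\ref{thm:main},
so the set $\{G_{\lambda,\mu}\ge1\}$ is convex. Homogeneity then gives
concavity.
\end{proof}

We do not classify the concave Schur ratios. Our method also requires integer
parts, and it does not address Jack polynomials.

\appendix
\section{Deferred proof: the pattern formula}\label{app:pattern}

\begin{proof}[Proof of Lemma~\ref{lem:pattern}]
For a list $y$, let $W_y$ be the confluent determinant with row functionals
$g\mapsto g^{(i)}(\xi)$. Here $\xi$ runs through the distinct entries of $y$
in increasing order, and $i$ runs from $0$ to one less than the multiplicity
of $\xi$. We first show that, for any polynomials $f_1,\dots,f_D$,
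\begin{equation}\label{eq:GT}
 \det\nolimits_\nu(1,t,\dots,t^{[\alpha-1]},f_1,\dots,f_D)
 =\int_\Pi W_{y^\alpha}\bigl(f_1^{(\alpha)},\dots,f_D^{(\alpha)}\bigr).
\end{equation}
Nongeneric patterns form a null set and may be ignored.

For $0\le k\le\alpha$, let $\Delta_k$ be the determinant with columns
$1,t,\dots,t^{[\alpha-k-1]},f_1^{(k)},\dots,f_D^{(k)}$ and the following rows.
First come the \emph{pending} rows
\[
 g\mapsto(-1)^{\alpha_j-k}g^{(\alpha_j-k+i)}(z_j)
 \qquad(\alpha_j>k,\quad0\le i<\nu_j),
\]
ordered as in $\det_\nu$. They are followed by the rows of $W_{y^k}$. Then
$\Delta_0$ is the left side of \eqref{eq:GT}, and $\Delta_\alpha$ is the
integrand.

Let $k<\alpha$. For each pair $\xi<\xi'$ of consecutive distinct entries of
$y^k$, replace the row $g(\xi')$ by
$g(\xi')-g(\xi)=\int_\xi^{\xi'}g'$. This leaves $\Delta_k$ unchanged. The
column $g=1$ now has a single nonzero entry, equal to $1$, directly below the
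pending rows. Expanding along this column contributes a factor $-1$ for each
pending row, which we absorb into that row. Regarded as functionals of $g'$,
the remaining rows are those of $\Delta_{k+1}$, in the correct order, with
each free entry of $y^{k+1}$ integrated over its interval. So $\Delta_k$ is
the integral of $\Delta_{k+1}$ over these entries, and \eqref{eq:GT} follows.

By the confluent Vandermonde formula,
\[
 W_{y^\alpha}(1,t,\dots,t^{[D-1]})=C\,V(y)\prod_{i\in F}|\Omega(y_i)|,
\]
where $C>0$ does not depend on the free entries. Taking
$f_i=t^{[\alpha+i-1]}$ in \eqref{eq:GT} gives $\tau_\nu>0$. Every row of
$W_{y^\alpha}$ annihilates $\prod_{i=1}^D(t-y_i)$, so
\[
 W_{y^\alpha}(1,\dots,t^{[D-2]},t^{[D]})
 =\frac{y_1+\dots+y_D}D\;W_{y^\alpha}(1,\dots,t^{[D-1]}).
\]
By \eqref{eq:P} and Cramer's rule,
$M_\nu=\det_\nu(1,\dots,t^{[d-2]},t^{[d]})/\tau_\nu$. Applying \eqref{eq:GT}
to the numerator and the denominator proves the formula for $M_\nu$.
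\end{proof}

\end{document}
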